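\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Rist}{\operatorname{Rist}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\scl}{\operatorname{scl}}

\title{\textsc{Branch groups of infinite commutator width}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a finitely generated branch group need not have finite commutator width. Our main example is a perfect, just infinite group $G = G \wr \Alt(d)$ which is generated by a finite automaton and has an infinite-dimensional space of homogeneous quasimorphisms. More generally, we embed every finitely generated perfect residually finite group in a finitely generated just infinite branch group, so that restriction is bijective on homogeneous quasimorphisms and surjective on bounded cohomology. We also determine which words have finite width in our examples, and show that the hypothesis on commutator width cannot be removed from a theorem of Fink on conjugacy width.
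\end{abstract}

\tableofcontents

\section{Introduction}

Branch groups are groups of automorphisms of rooted trees that contain, at every level, a subgroup of finite index splitting as a direct product over the vertices of that level (see \cite{BGS} for a survey). They form one of the basic classes of just infinite groups, and they include the Grigorchuk and Gupta--Sidki groups. Their product structure makes it possible to solve equations in many subtrees at once, and so one may expect their elements to have short expressions as products of commutators. This article is about the following invariant.

\begin{definition}
The \emph{commutator width} of a group $G$ is the least $N$ such that every element of $[G,G]$ is a product of $N$ commutators. It is \emph{infinite} if there is no such $N$.
\end{definition}

Several results point towards finiteness for branch groups. Lysenok, Myasnikov and Ushakov proved that the first Grigorchuk group has finite commutator width \cite{LMU}. Bartholdi, Groth and Lysenok showed that this width equals $2$, and that all finitely generated subgroups of the Grigorchuk group have finite commutator width \cite{BGL}. By a theorem of Nikolov and Segal \cite{NS}, the proper quotients of any finitely generated just infinite group have uniformly bounded commutator width. For general branch groups there is a conditional result.

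\begin{theorem}[{\cite[Theorem 5.9]{Fink}}]\label{thm:fink}
Let $G$ be a finitely generated just infinite branch group containing a non-trivial rooted automorphism. If $G$ has finite commutator width, then it has \emph{bounded conjugacy width}: every element is a product of boundedly many conjugates of the generators and their inverses.
\end{theorem}

These works leave open whether the hypothesis is automatic, that is, whether every finitely generated (just infinite) branch group has finite commutator width. We prove that it is not.

For simple groups, the corresponding problem was settled by Muranov \cite{Muranov}, and by Caprace and Fujiwara in the finitely presented case \cite{CF}. They use small cancellation theory and independent rank one isometries, respectively. Negative curvature of this kind is absent from branch groups, which have no non-elementary actions on hyperbolic spaces \cite[Corollary 4.23]{BFG}. In our examples it is carried by the germs of the action on the boundary of the tree.

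\subsection{An automaton group}

We write $Q(G)$ for the space of homogeneous quasimorphisms on $G$. A perfect group with $Q(G) \neq 0$ has infinite commutator width. Our first result says that this can happen even under very strong forms of branching and self-similarity.

\begin{theorem}[Section \ref{s:affine}]\label{intro:automaton}
There exists a group $G$ of automorphisms of the $d$-regular rooted tree, $d = 3^{10}$, such that:
\begin{enumerate}[noitemsep]
\item $G$ is generated by the states of a finite automaton;
\item $G = G \wr \Alt(d)$, so that $G$ is a regular branch group;
\item $G$ is perfect and just infinite, and has the congruence subgroup property;
\item $Q(G)$ is infinite-dimensional.
\end{enumerate}
In particular, $G$ and all of its finite-index subgroups have infinite commutator width.
\end{theorem}

\subsection{Prescribing quasimorphisms}

Kionke and Schesler proved that every finitely generated residually finite group embeds in a finitely generated perfect branch group, in a way that preserves properties such as amenability and torsion \cite{KS}; see also \cite{Petschick}. For perfect groups, we give an embedding that controls all quasimorphisms.

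\begin{theorem}[Section \ref{s:rf}]\label{intro:embedding}
Every finitely generated perfect residually finite group $\Gamma$ embeds in a finitely generated, perfect, just infinite branch group $G$ such that:
\begin{enumerate}[noitemsep]
\item the restriction $Q(G) \to Q(\Gamma)$ is an isomorphism;
\item $\frac12 \scl_\Gamma(\gamma) \leq \scl_G(\gamma) \leq \scl_\Gamma(\gamma)$ for all $\gamma \in \Gamma$;
\item for every $k$, the restriction $H^k_b(G;\R) \to H^k_b(\Gamma;\R)$ has a linear isometric section.
\end{enumerate}
\end{theorem}

Both theorems come from one construction, which combines two known techniques. The first produces groups that decompose as wreath products out of directed automorphisms and perfect groups; it is due to Neumann \cite{Neumann}, and was developed by Segal \cite{Segal} and Wilson \cite{Wilson}. The second averages a quasimorphism along a cocycle; it was used by Gambaudo and Ghys for area-preserving diffeomorphisms \cite{GG}, and by Brandenbursky and Marcinkowski for bounded cohomology in higher degrees \cite{BM}. To combine them, we make $\Gamma$ act so that it is visible in the germs at \emph{every} boundary point. The generators that create the branching then disturb these germs only on a null set.

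\subsection{Other notions of width}

The \emph{width} of a word $w$ in $G$ is the diameter of the verbal subgroup $w(G)$ with respect to the values of $w$ and their inverses. In our examples we can decide its finiteness for every word.

\begin{theorem}[Section \ref{s:other}]\label{intro:words}
Let $G$ be the group constructed for Theorem \ref{intro:automaton}, or a group constructed for Theorem \ref{intro:embedding} with $Q(\Gamma) \neq 0$. Then:
\begin{enumerate}[noitemsep]
\item a non-trivial element $w$ of a free group $F$ has finite width in $G$ if and only if $w \notin [F,F]$;
\item $G$ contains non-trivial rooted automorphisms, but does not have bounded conjugacy width;
\item $G$ acts on a hyperbolic space with a loxodromic element.
\end{enumerate}
\end{theorem}

By the second item, Theorem \ref{thm:fink} becomes false without its hypothesis on commutator width. On the other hand, our method does not apply to branch groups that are torsion or amenable, since on such groups every homogeneous quasimorphism is a homomorphism. We do not know whether these can have infinite commutator width.

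\paragraph{Outline of the paper.} Section \ref{s:prelim} fixes notation for rooted trees and quasimorphisms. Section \ref{s:criterion} gives a criterion for extending quasimorphisms to groups of tree automorphisms. In Section \ref{s:construction} we build branch groups satisfying the criterion, and prove Theorems \ref{intro:automaton} and \ref{intro:embedding}. Theorem \ref{intro:words} is proved in Section \ref{s:other}.

\section{Preliminaries}\label{s:prelim}

Groups act on the left, and $[g,h] = ghg^{-1}h^{-1}$.

\subsection{Rooted trees}

Let $X_1, X_2, \ldots$ be finite alphabets with at least two letters each. They define a rooted tree $T$ whose $n$th level is $L_n = X_1 \times \cdots \times X_n$. We write $T_n$ for the tree defined by $X_{n+1}, X_{n+2}, \ldots$, so $T_0 = T$. The \emph{section} of $g \in \Aut(T)$ at $v \in L_n$ is the automorphism $g|_v$ of $T_n$ given by $g(vw) = g(v)\, g|_v(w)$. Sections satisfy
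\begin{equation}\label{eq:chain}
(gh)|_v = g|_{h(v)}\, h|_v, \qquad (g^{-1})|_{g(v)} = (g|_v)^{-1}, \qquad g|_{vw} = (g|_v)|_w .
\end{equation}
An automorphism is \emph{rooted} if its sections at the first level are trivial; we identify rooted automorphisms with permutations of $X_1$. An automorphism fixing $L_n$ pointwise is identified with its tuple of sections at $L_n$. For $v \in L_n$ and $h \in \Aut(T_n)$, we write $v * h$ for the tuple with entry $h$ at $v$ and trivial entries elsewhere.

Let $G \leq \Aut(T)$. We denote by $\St(n)$ the pointwise stabilizer of $L_n$ in $G$, and by $\Rist(v)$ the subgroup of elements of $G$ of the form $v * h$. The group $G$ is a \emph{branch group} if, for all $n$, it is transitive on $L_n$ and $\prod_{v \in L_n} \Rist(v)$ has finite index in $G$. It has the \emph{congruence subgroup property} if each finite-index subgroup contains some $\St(n)$. When all alphabets are equal, we say that $G$ is \emph{generated by the states of a finite automaton} if it has a finite generating set that is closed under taking sections. An infinite group is \emph{just infinite} if all of its proper quotients are finite.

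The boundary $\partial T = \prod_n X_n$ carries the product $\mu$ of the uniform probability measures. This measure has no atoms and is invariant under $\Aut(T)$. The prefix of length $n$ of $\xi \in \partial T$ is denoted by $\xi_n$.

\subsection{Quasimorphisms}

A map $\varphi \colon G \to \R$ is a \emph{quasimorphism} if its \emph{defect}
\[ D(\varphi) = \sup_{g,h \in G} |\varphi(gh) - \varphi(g) - \varphi(h)| \]
is finite. It is \emph{homogeneous} if moreover $\varphi(g^n) = n\varphi(g)$ for all $g \in G$ and $n \in \Z$. We use the following standard facts.

\begin{proposition}[{\cite[Sections 2.2 and 2.4]{scl}}]\label{prop:qm}
Let $G$ be a group.
\begin{enumerate}[noitemsep]
\item If $f$ is a quasimorphism on $G$, then its \emph{homogenization} $g \mapsto \lim_n f(g^n)/n$ belongs to $Q(G)$ and has defect at most $2D(f)$.
\item Every $\varphi \in Q(G)$ is invariant under conjugation, is additive on commuting elements, and vanishes on elements of finite order. If $\varphi$ is bounded, then $\varphi = 0$.
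\item If $\varphi \in Q(G)$ and $g$ is a product of $N$ commutators, then $|\varphi(g)| \leq 2N D(\varphi)$.
\end{enumerate}
\end{proposition}

By homogeneity, a non-zero element of $Q(G)$ is unbounded on every finite-index subgroup.

For $g \in [G,G]$, let $\cl_G(g)$ be the least number of commutators with product $g$, and let $\scl_G(g) = \lim_n \cl_G(g^n)/n$. \emph{Bavard duality} \cite{Bavard} states that
\begin{equation}\label{eq:bavard}
\scl_G(g) = \sup \left\{ \frac{|\varphi(g)|}{2D(\varphi)} : \varphi \in Q(G),\ D(\varphi) \neq 0 \right\},
\end{equation}
where the supremum of the empty set is $0$.

Finally, the \emph{bounded cohomology} $H^\bullet_b(G;\R)$ is the cohomology of the complex of bounded functions $G^{\bullet+1} \to \R$ that are invariant under the diagonal left action of $G$, with the simplicial coboundary. The supremum norm induces a seminorm on it.

\section{An extension criterion for groups of tree automorphisms}\label{s:criterion}

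In this section we fix a group $\Gamma$, subgroups $H_n \leq \Aut(T_n)$, and homomorphisms $\pi_n \colon H_n \to \Gamma$, for $n \geq 0$. We assume that
\begin{equation}\label{eq:compatible}
h|_x \in H_{n+1} \quad \text{and} \quad \pi_{n+1}(h|_x) = \pi_n(h) \qquad \text{for all } h \in H_n,\ x \in X_{n+1}.
\end{equation}
The reader may think of $H_n$ as a group of affine maps, and of $\pi_n$ as the derivative.

\begin{definition}
An automorphism $g \in \Aut(T)$ is \emph{admissible} if there is a finite set $F \subset \Gamma$ with the following property: for almost every $\xi \in \partial T$ there exists $n$ such that $g|_{\xi_n} \in H_n$ and $\pi_n(g|_{\xi_n}) \in F$.
\end{definition}

Every element of $H_0$ is admissible. The criterion is as follows.

\begin{theorem}\label{thm:criterion}
Let $G \leq \Aut(T)$ be a group that contains $H_0$ and is generated by admissible automorphisms.
\begin{enumerate}[noitemsep]
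\item For every $\psi \in Q(\Gamma)$ there exists $\widehat\psi \in Q(G)$ with $\widehat\psi|_{H_0} = \psi \circ \pi_0$ and $D(\widehat\psi) \leq 2D(\psi)$.
\item For every $k$ there is a linear map $E \colon H^k_b(\Gamma;\R) \to H^k_b(G;\R)$ that does not increase seminorms, and whose composition with the restriction to $H_0$ is $\pi_0^*$.
\end{enumerate}
\end{theorem}

We first define the cocycle along which we will average. If $g|_{\xi_n} \in H_n$, then by \eqref{eq:compatible} the same holds for all larger $n$, and the element
\[ c(g,\xi) := \pi_n(g|_{\xi_n}) \in \Gamma \]
does not depend on $n$. So, for admissible $g$, the function $c(g,\cdot)$ is defined on an open set of full measure. It is locally constant, hence measurable, and it takes finitely many values outside a null set.

\begin{lemma}\label{lem:cocycle}
The admissible automorphisms form a group. If $g$ and $h$ are admissible, then
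\begin{equation}\label{eq:cocycle}
c(gh,\xi) = c(g,h\xi)\, c(h,\xi) \qquad \text{for almost every } \xi .
\end{equation}
Moreover, the proportion of vertices $v \in L_n$ with $g|_v \notin H_n$ tends to $0$ as $n \to \infty$.
\end{lemma}

\begin{proof}
Let $F_g$ and $F_h$ be finite sets witnessing the admissibility of $g$ and $h$. Since $h$ preserves $\mu$, for almost every $\xi$ and all large $n$ both $h|_{\xi_n}$ and $g|_{h(\xi_n)}$ lie in $H_n$, with images in $F_h$ and $F_g$ respectively. By \eqref{eq:chain}, the product $gh$ is admissible with finite set $F_gF_h$, and \eqref{eq:cocycle} holds. In the same way $g^{-1}$ is admissible with finite set $F_g^{-1}$. For the last statement, the sets $\{ \xi : g|_{\xi_n} \in H_n \}$ increase with $n$, and their union has full measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
By Lemma \ref{lem:cocycle}, all elements of $G$ are admissible. Given $\psi \in Q(\Gamma)$, set
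\[ f(g) := \int_{\partial T} \psi(c(g,\xi)) \, d\mu(\xi). \]
The integrand is essentially bounded, so $f$ is well defined. By \eqref{eq:cocycle} and the invariance of $\mu$,
\[ f(gh) - f(g) - f(h) = \int_{\partial T} \Big( \psi\big(c(g,h\xi)\,c(h,\xi)\big) - \psi\big(c(g,h\xi)\big) - \psi\big(c(h,\xi)\big) \Big) \, d\mu(\xi), \]
so $D(f) \leq D(\psi)$. Let $\widehat\psi$ be the homogenization of $f$; its defect is at most $2D(\psi)$. For $h \in H_0$ we have $c(h,\xi) = \pi_0(h)$ for all $\xi$. Thus $f$ agrees on $H_0$ with $\psi \circ \pi_0$, which is already homogeneous, and so does $\widehat\psi$. This proves the first item.

For the second, given a bounded invariant function $\omega \colon \Gamma^{k+1} \to \R$, set
\[ (E\omega)(g_0, \ldots, g_k) := \int_{\partial T} \omega\big( c(g_0, g_0^{-1}\xi), \ldots, c(g_k, g_k^{-1}\xi) \big) \, d\mu(\xi). \]
For $g \in G$ and $\eta = g^{-1}\xi$, equation \eqref{eq:cocycle} gives $c(gg_i, (gg_i)^{-1}\xi) = c(g,\eta)\, c(g_i, g_i^{-1}\eta)$ almost everywhere. The first factor does not depend on $i$, so the invariance of $\omega$ and of $\mu$ implies that $E\omega$ is $G$-invariant. The map $E$ is linear, does not increase the supremum norm, and commutes with the coboundary. Finally, $E\omega$ restricts to $\pi_0^*\omega$ on $H_0^{k+1}$.
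\end{proof}

\section{Branch groups with prescribed germs}\label{s:construction}

We now build branch groups to which Theorem \ref{thm:criterion} applies. The input is the following.

\begin{definition}\label{def:seed}
A \emph{seed} over a group $\Gamma$ consists of alphabets $X_1, X_2, \ldots$ of odd cardinality at least $5$, finitely generated perfect groups $H$ and $B$, an epimorphism $\pi \colon H \to \Gamma$, and, for each $n \geq 0$, an injective homomorphism $\delta_n \colon H \to \Aut(T_n)$ and an epimorphism $\alpha_n \colon B \to \Alt(X_{n+1})$. We require:
\begin{itemize}[noitemsep]
\item[($\mathbf{S}$)] \emph{(Sections)} There is a finite symmetric generating set $S$ of $H$ such that, for all $s \in S$, $n \geq 0$ and $x \in X_{n+1}$, we have $\delta_n(s)|_x = \delta_{n+1}(s')$ for some $s' \in S$ with $\pi(s') = \pi(s)$.
\item[($\mathbf{Q}$)] \emph{(Quasimorphisms)} Every element of $Q(H)$ is of the form $\psi \circ \pi$ with $\psi \in Q(\Gamma)$.
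\end{itemize}
\end{definition}

The parity of the alphabets only matters in Section \ref{s:words}.

Fix a seed, and let $P := H * B$, which is finitely generated and perfect. Let $\rho_n \colon P \to \Aut(T_n)$ be the homomorphism that equals $\delta_n$ on $H$ and $\alpha_n$ on $B$, where $\Alt(X_{n+1})$ acts by rooted automorphisms. Choose two distinct letters in each alphabet, and call them $o$ and $e$. For $p \in P$, we recursively define $\theta_n(p) \in \Aut(T_n)$ to be the automorphism that fixes the first level and has sections
\begin{equation}\label{eq:directed}
\theta_n(p)|_o = \theta_{n+1}(p), \qquad \theta_n(p)|_e = \rho_{n+1}(p), \qquad \theta_n(p)|_x = 1 \ \text{ for } x \neq o, e .
\end{equation}
Each $\theta_n$ is a homomorphism. We set
\[ G_n := \langle \rho_n(P), \theta_n(P) \rangle \leq \Aut(T_n), \]
and call $G := G_0$ the \emph{group of the seed}. Note that $G_n$ is the group of the seed obtained by shifting all indices by $n$. The goal of this section is to prove the next theorem and apply it to two families of seeds.

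\begin{theorem}\label{thm:seed}
The group $G$ of a seed over $\Gamma$ is a finitely generated, perfect, just infinite branch group with the congruence subgroup property. Every $\psi \in Q(\Gamma)$ determines a unique $\widehat\psi \in Q(G)$ with $\widehat\psi \circ \delta_0 = \psi \circ \pi$. The map $\psi \mapsto \widehat\psi$ is an isomorphism $Q(\Gamma) \to Q(G)$, and $D(\widehat\psi) \leq 2D(\psi)$.
\end{theorem}

\subsection{The branch structure}

Each $G_n$ is generated by two quotients of $P$, so it is finitely generated and perfect. The next two lemmas follow the arguments of \cite{Neumann, Segal}.

\begin{lemma}\label{lem:layered}
For all $n \geq 0$ we have $G_n = G_{n+1} \wr \Alt(X_{n+1})$.
\end{lemma}

\begin{proof}
Since $G_n$ is perfect, it acts on $X_{n+1}$ by even permutations. By ($\mathbf{S}$) and \eqref{eq:directed}, the first-level sections of its generators lie in $G_{n+1}$. This gives one inclusion.

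Conversely, $G_n$ contains the rooted group $\alpha_n(B) = \Alt(X_{n+1})$. Choose $a, a'$ in this group such that $a(o) = o$, $a'(e) = e$, and neither $a(e)$ nor $a'(o)$ lies in $\{o,e\}$. For $p,q \in P$, computing coordinatewise gives
\[ [\theta_n(p),\, a\theta_n(q)a^{-1}] = o * \theta_{n+1}([p,q]), \qquad [\theta_n(p),\, a'\theta_n(q)a'^{-1}] = e * \rho_{n+1}([p,q]). \]
As $P$ is perfect, $G_n$ contains $o * \theta_{n+1}(P)$ and $e * \rho_{n+1}(P)$. Conjugating by rooted automorphisms, we see that it contains $x * G_{n+1}$ for all $x \in X_{n+1}$.
\end{proof}

By induction,
\begin{equation}\label{eq:wreath}
G = \St(n) \rtimes W_n, \qquad \St(n) = \prod_{v \in L_n} \Rist(v), \qquad \Rist(v) = v * G_n,
\end{equation}
where $W_n = \Alt(X_n) \wr \cdots \wr \Alt(X_1)$ acts with trivial sections at $L_n$. The group $W_n$ is finite and transitive on $L_n$. Hence $G$ is a branch group.

\begin{lemma}\label{lem:normal}
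If $g \in G$ moves the vertex $v$, then $[r,s] = [[r,g],s]$ for all $r,s \in \Rist(v)$. Consequently, every non-trivial normal subgroup of $G$ contains $\St(n)$ for some $n$.
\end{lemma}

\begin{proof}
We have $[r,g] = rr'$, where $r' = gr^{-1}g^{-1} \in \Rist(g(v))$ commutes with $r$ and $s$. This gives the identity. A non-trivial normal subgroup contains an element moving some $v \in L_n$, so it contains $[\Rist(v), \Rist(v)]$. This equals $\Rist(v)$ because $G_n$ is perfect, and we conclude by \eqref{eq:wreath} and transitivity on $L_n$.
\end{proof}

In particular $G$ is just infinite and has the congruence subgroup property. We also need some control on the sections of a fixed element, uniformly over all levels.

\begin{lemma}\label{lem:sections}
For every $g \in G$ there is a constant $C_g$ such that, for all $n$, the set $\{ g|_v : v \in L_n \}$ has at most $C_g$ elements, and each of them is a product of at most $C_g$ commutators in $G_n$.
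\end{lemma}

\begin{proof}
Let $\Sigma \subset P$ be the union of $S$, a finite symmetric generating set of $B$, and $\{1\}$. Choose $N$ such that each element of $\Sigma$ is a product of $N$ commutators in $P$. The set $Y_n := \rho_n(\Sigma) \cup \theta_n(\Sigma)$ is a symmetric generating set of $G_n$ with at most $2|\Sigma|$ elements, each a product of $N$ commutators in $G_n$. By ($\mathbf{S}$) and \eqref{eq:directed}, the first-level sections of elements of $Y_n$ lie in $Y_{n+1}$. So if $g$ is a product of $\ell$ elements of $Y_0$, then by \eqref{eq:chain} each section of $g$ at $L_n$ is a product of $\ell$ elements of $Y_n$. We take $C_g = \max\{ (2|\Sigma|)^\ell, N\ell \}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:seed}}

It remains to compute $Q(G)$. Set $H_n := \delta_n(H)$ and $\pi_n := \pi \circ \delta_n^{-1}$. Condition ($\mathbf{S}$) and \eqref{eq:chain} imply \eqref{eq:compatible}, so we are in the setting of Section \ref{s:criterion}.

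\begin{lemma}[Existence]\label{lem:admissible}
Every element of $G$ is admissible. In particular, Theorem \ref{thm:criterion} applies to $G$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cocycle}, it suffices to consider $\rho_0(p)$ and $\theta_0(p)$ for $p \in H \cup B$. If $p \in H$, then $\rho_n(p)$ lies in $H_n$ and has image $\pi(p)$ in $\Gamma$. If $p \in B$, then the first-level sections of $\rho_n(p)$ are trivial. In particular $\rho_0(p)$ is admissible.

Every $\xi \neq ooo\cdots$ has a prefix of the form $o^jx$ with $x \neq o$. The section of $\theta_0(p)$ at this prefix is either trivial or equal to $\rho_{j+1}(p)$. So $\theta_0(p)$ is admissible, with $F = \{1, \pi(p)\}$ if $p \in H$ and $F = \{1\}$ if $p \in B$.
\end{proof}

For uniqueness, we use that the rigid stabilizers of a level are commuting conjugates. Homogeneous quasimorphisms on wreath products are decomposed in the same way in the proof of \cite[Theorem 4.14]{BFG}.

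\begin{lemma}[Uniqueness]\label{lem:unique}
If $\varphi \in Q(G)$ vanishes on $H_0$, then $\varphi = 0$.
\end{lemma}

\begin{proof}
Write $D = D(\varphi)$. Let $\varphi_n \in Q(G_n)$ be the pullback of $\varphi$ under the diagonal embedding of $G_n$ in $\St(n)$; then $D(\varphi_n) \leq D$. For $h \in G_n$, the elements $v * h$ with $v \in L_n$ commute pairwise and are conjugate under $W_n$. So $\varphi(v*h) = \varphi_n(h)/|L_n|$. Any $g \in G$ can be written as $a \prod_{v \in L_n} (v * g|_v)$, where $a \in W_n$ has finite order. Therefore
\begin{equation}\label{eq:average}
\Big| \varphi(g) - \frac{1}{|L_n|} \sum_{v \in L_n} \varphi_n(g|_v) \Big| \leq D \qquad \text{for all } g \in G,\ n \geq 0 .
\end{equation}

We claim that $\varphi_n$ vanishes on $H_n$. By ($\mathbf{Q}$), its restriction to $H_n$ equals $\psi_n \circ \pi_n$ for some $\psi_n \in Q(\Gamma)$. Apply \eqref{eq:average} to $g = \delta_0(h)$, for $h \in H$. Then $\varphi(g) = 0$, and all terms of the sum equal $\psi_n(\pi(h))$. Since $\pi$ is onto, $\psi_n$ is bounded by $D$, and so it is zero. This proves the claim.

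Now fix $g \in G$, and let $\varepsilon_n$ be the proportion of $v \in L_n$ such that $g|_v \notin H_n$. Only these vertices contribute to the sum in \eqref{eq:average}. For each of them we have $|\varphi_n(g|_v)| \leq 2C_gD$, by Lemma \ref{lem:sections} and Proposition \ref{prop:qm}(3). Hence
\[ |\varphi(g)| \leq D + 2C_gD\,\varepsilon_n . \]
By Lemmas \ref{lem:cocycle} and \ref{lem:admissible} we have $\varepsilon_n \to 0$, so $|\varphi(g)| \leq D$. Thus $\varphi$ is bounded, and $\varphi = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seed}]
The first sentence was proved in the previous subsection. Theorem \ref{thm:criterion} provides $\widehat\psi$ and the bound on its defect. By Lemma \ref{lem:unique} it is unique, and so it depends linearly on $\psi$. The map $\psi \mapsto \widehat\psi$ is injective because $\pi$ is onto. If $\varphi \in Q(G)$, then ($\mathbf{Q}$) gives $\psi \in Q(\Gamma)$ with $\varphi \circ \delta_0 = \psi \circ \pi$, and $\varphi = \widehat\psi$ by uniqueness.
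\end{proof}

\begin{corollary}\label{cor:width}
Let $G$ be the group of a seed over $\Gamma$, with $Q(\Gamma) \neq 0$. Then every finite-index subgroup $K \leq G$ has infinite commutator width.
\end{corollary}

\begin{proof}
The group $K$ contains some $\St(n)$, which is perfect, so $[K,K]$ has finite index in $G$. A non-zero element of $Q(G)$ is therefore unbounded on $[K,K]$. We conclude by Proposition \ref{prop:qm}(3).
\end{proof}

\subsection{Affine groups}\label{s:affine}

Our first seed comes from the action of integral affine maps on adic integers, which Brunner and Sidki used to represent linear groups by automata \cite{BS}. We need a perfect group of affine maps with many quasimorphisms.

Let $\Lambda = \SL_2(\Z)$. The permutational wreath product $\Lambda \wr \Alt(5) = \Lambda^5 \rtimes \Alt(5)$ acts faithfully and linearly on $(\Z^2)^5 = \Z^{10}$. Let $\Gamma$ be the normal closure of $\Alt(5)$ in $\Lambda \wr \Alt(5)$, let $H = \Z^{10} \rtimes \Gamma$, and let $\pi \colon H \to \Gamma$ be the linear part.

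\begin{lemma}\label{lem:affine}
The group $H$ is finitely generated and perfect, condition \emph{($\mathbf{Q}$)} holds, and $Q(\Gamma)$ is infinite-dimensional.
\end{lemma}

\begin{proof}
Modulo $\Gamma$, the five commuting copies of $\Lambda$ are identified. So $(\Lambda \wr \Alt(5))/\Gamma$ is a quotient of $\Lambda^{\mathrm{ab}} \cong \Z/12\Z$. Thus $\Gamma$ has finite index, and is finitely generated. It is perfect, being generated by conjugates of $\Alt(5)$.

Next, let $U \leq \Z^{10}$ be generated by the vectors $\gamma b - b$, for $\gamma \in \Gamma$ and $b \in \Z^{10}$. For $\lambda \in \Lambda$, the element $(\lambda, \lambda^{-1}, 1,1,1)$ lies in $\Gamma$, since it is the commutator of $(\lambda,1,1,1,1)$ with a $3$-cycle. So $U$ contains $(\lambda u - u, 0,0,0,0)$ for all $u \in \Z^2$. Taking for $\lambda$ the two elementary matrices, we see that $U$ contains the first copy of $\Z^2$. Since $U$ is invariant under $\Alt(5)$, it follows that $U = \Z^{10}$. Hence $H$ is perfect.

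Let $\varphi \in Q(H)$. Its restriction to $\Z^{10}$ is a $\Gamma$-invariant homomorphism, so it vanishes on $U = \Z^{10}$. Then $\varphi - \varphi|_\Gamma \circ \pi$ is homogeneous and bounded by $D(\varphi)$, hence zero. This is ($\mathbf{Q}$).

Finally, for $\psi \in Q(\Lambda)$, the map $(\lambda_1, \ldots, \lambda_5)\,a \mapsto \sum_i \psi(\lambda_i)$ is a quasimorphism on $\Lambda \wr \Alt(5)$ of defect at most $5D(\psi)$. Its homogenization restricts to $\psi$ on the first copy of $\Lambda$. As $\Gamma$ has finite index, restricting to $\Gamma$ gives a linear injection $Q(\Lambda) \to Q(\Gamma)$. The space $Q(\Lambda)$ is infinite-dimensional, as it is for every non-elementary hyperbolic group \cite{EF}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:automaton}]
Let all alphabets be equal to $X = \{0,1,2\}^{10}$. Expansion in base $3$ identifies $\partial T$ with $\Z_3^{10}$, where $\Z_3$ is the ring of $3$-adic integers, and identifies $L_n$ with $(\Z/3^n\Z)^{10}$. The affine action of $H$ gives an injective homomorphism $\delta \colon H \to \Aut(T)$. Let $h \in H$ be the map $\xi \mapsto M\xi + b$, and let $x \in X$. Writing $Mx + b = x' + 3b'$ with $x' \in X$ and $b' \in \Z^{10}$, we have
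\[ h(x + 3\eta) = x' + 3(M\eta + b'). \]
So the section of $h$ at $x$ is $\eta \mapsto M\eta + b'$, which has the same linear part as $h$. In the supremum norm and the associated operator norm,
\[ \|b'\| \leq \tfrac13 \big( 2\|M\| + \|b\| + 2 \big). \]
Let $S_\Gamma$ be a finite generating set of $\Gamma$ containing $1$, and let $R = 1 + \max_{M \in S_\Gamma} \|M\|$. The maps with $M \in S_\Gamma$ and $\|b\| \leq R$ form a finite generating set $S_0$ of $H$, which is closed under taking sections by the inequality above. By \eqref{eq:chain}, condition ($\mathbf{S}$) holds for $S = S_0 \cup S_0^{-1}$.

Together with Lemma \ref{lem:affine}, this shows that we obtain a seed by taking $\delta_n = \delta$, $B = \Alt(X)$ and $\alpha_n = \mathrm{id}$. We choose the same letters $o,e$ at all levels. Then $G_n = G$ for all $n$, so $G = G \wr \Alt(X)$ by Lemma \ref{lem:layered}. The finite generating set $Y_n$ from the proof of Lemma \ref{lem:sections} does not depend on $n$ either, so it is closed under taking sections. The remaining statements follow from Theorem \ref{thm:seed}, Lemma \ref{lem:affine} and Corollary \ref{cor:width}.
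\end{proof}

\subsection{Residually finite groups}\label{s:rf}

If the alphabets are allowed to vary, then no translations are needed: $\Gamma$ can act on all letters of a word simultaneously.

\begin{proof}[Proof of Theorem \ref{intro:embedding}]
Choose finite-index normal subgroups $N_1 \geq N_2 \geq \cdots$ of $\Gamma$ with trivial intersection. Let $X_n = \Gamma/N_n \sqcup Z_n$, where $Z_n$ consists of four or five extra letters, so that $|X_n|$ is odd. The group $\Gamma$ acts on $X_n$, by translation on $\Gamma/N_n$ and trivially on $Z_n$. Take $H = \Gamma$, $\pi = \mathrm{id}$, and
\[ \delta_n(\gamma)(x_{n+1} x_{n+2} \cdots) = (\gamma x_{n+1})(\gamma x_{n+2}) \cdots . \]
The kernel of $\delta_n$ is $\bigcap_{i > n} N_i = 1$, and all first-level sections of $\delta_n(\gamma)$ equal $\delta_{n+1}(\gamma)$. So ($\mathbf{S}$) holds, and ($\mathbf{Q}$) is trivial.

Let $B = \Gamma * \Alt(5) * \Alt(6)$. It acts on $X_n$ as follows: $\Gamma$ acts as before, the alternating factor of the appropriate degree acts naturally on $\{N_n\} \cup Z_n$, and the other factor acts trivially. Fix distinct letters $z,z' \in Z_n$. The image of $B$ contains the $3$-cycle $(z\ z'\ x)$ for every other $x \in \{N_n\} \cup Z_n$, and, after conjugating by $\Gamma$, for every other $x \in X_n$. These $3$-cycles generate $\Alt(X_n)$. As $B$ is perfect, its image is exactly $\Alt(X_n)$. This defines $\alpha_{n-1}$ and completes the seed.

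Let $G$ be the group of this seed, and identify $\Gamma$ with $\delta_0(\Gamma)$. Theorem \ref{thm:seed} gives the properties of $G$ and the first item. In the second item, the upper bound holds for any embedding, and the lower bound follows from \eqref{eq:bavard} and $D(\widehat\psi) \leq 2D(\psi)$. For the third item, the map $E$ of Theorem \ref{thm:criterion} is a section of the restriction. Neither map increases seminorms, so $E$ is isometric.
\end{proof}

\section{Consequences for other properties}\label{s:other}

Throughout this section, $G$ is the group of a seed over $\Gamma$. We prove the three items of Theorem \ref{intro:words} in this generality.

\subsection{Verbal width}\label{s:words}

Quasimorphisms obstruct finite width for commutator words. In our groups all other words have finite width.

\begin{proposition}\label{prop:words}
Let $w$ be a non-trivial element of a free group $F$. If $w \notin [F,F]$, then $w$ has finite width in $G$. If $w \in [F,F]$ and $Q(\Gamma) \neq 0$, then $w$ has infinite width in $G$.
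\end{proposition}

The main step is the next lemma. It uses the theorem of Nikolov and Segal that the commutator width of a finite group is bounded in terms of its number of generators \cite{NS}.

\begin{lemma}\label{lem:power}
There is a constant $N$ such that, for all $k \geq 1$, every element of $G$ is a product of one $k$th power and at most $N$ commutators.
\end{lemma}

\begin{proof}
The groups $W_n$ are finite quotients of the finitely generated perfect group $G$. So there exists $N_0$ such that, for all $n$, every element of $W_n$ is a product of $N_0$ commutators.

Let $g \in G$, and choose $n$ such that $m := |L_n| \geq kC_g^2$, with $C_g$ as in Lemma \ref{lem:sections}. Since the alphabets have odd cardinality, full cycles on them are even permutations. Hence $W_n$ contains the adding machine $t$, which acts on $L_n$ as a single cycle. Enumerate $L_n = \{v_1, \ldots, v_m\}$ so that $t(v_i) = v_{i-1}$, with indices modulo $m$. Write $g = a\,(g_1, \ldots, g_m)$, where $a \in W_n$ and $g_i = g|_{v_i}$.

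Consider the product $g_1 \cdots g_m \in G_n$. Moving one factor to a different position multiplies a product on the right by a single commutator. So any reordering of the factors costs at most $m$ commutators. The $g_i$ take at most $C_g$ distinct values. We can therefore reorder them into $k$ identical blocks, followed by at most $kC_g$ further factors, each of which is a product of at most $C_g$ commutators. By the choice of $n$, we obtain
\[ g_1 \cdots g_m = z^k \kappa_1 \cdots \kappa_m, \]
where $z \in G_n$ and each $\kappa_i$ is a product of two commutators in $G_n$. Set
\[ g' = (g'_1, \ldots, g'_m) := (z,1,\ldots,1)^k\, (\kappa_1, \ldots, \kappa_m) \in \St(n). \]
This is a product of one $k$th power and two commutators, and $g'_1 \cdots g'_m = g_1 \cdots g_m$.

Let $b_i := (g_1 \cdots g_i)^{-1} g'_1 \cdots g'_i$, so that $b_0 = b_m = 1$ and $g_i = b_{i-1}\, g'_i\, b_i^{-1}$ for all $i$. For $b = (b_1, \ldots, b_m)$, the $i$th entry of $t^{-1}bt$ is $b_{i-1}$. Hence
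\[ g = a \cdot t^{-1}bt \cdot g' \cdot b^{-1} = a \cdot [t^{-1}, b] \cdot b g' b^{-1}. \]
Conjugation preserves commutators and $k$th powers, so we can take $N = N_0 + 3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:words}]
Suppose that $w \notin [F,F]$. Then some variable has exponent sum $\pm k$ in $w$, with $k \geq 1$. Setting the other variables equal to $1$ shows that every $k$th power is a value of $w$. The adding machines above have arbitrarily large order, so $w(G) \neq 1$. By Lemma \ref{lem:normal}, $w(G)$ contains $\St(j)$ for some $j$. Let $\|\cdot\|$ be the word length on $w(G)$ with respect to the values of $w$ and their inverses; it is invariant under conjugation by $G$.

Let $v \in L_{j+1}$, and choose $t_v \in \St(j)$ that moves $v$. By Lemma \ref{lem:normal}, every commutator of two elements of $\Rist(v)$ is a product of four conjugates of $t_v^{\pm 1}$. (This is the displacement argument of \cite{BIP}.) Now $\Rist(v) \cong G_{j+1}$ is itself the group of a seed. If $N$ is its constant from Lemma \ref{lem:power}, then $\|r\| \leq 1 + 4N\|t_v\|$ for all $r \in \Rist(v)$. By \eqref{eq:wreath}, $\|\cdot\|$ is bounded on $\St(j+1)$. This subgroup has finite index in $w(G)$, so $w$ has finite width.

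Suppose instead that $w \in [F,F]$, and let $0 \neq \varphi \in Q(G)$. Branch groups satisfy no non-trivial law \cite{Abert}, so $w(G) \neq 1$. Thus $w(G)$ has finite index, and $\varphi$ is unbounded on it. But each value of $w^{\pm 1}$ is a product of $\cl_F(w)$ commutators. By Proposition \ref{prop:qm}(3), $w$ has infinite width.
\end{proof}

\subsection{Conjugacy width}

The group $G$ contains the rooted subgroup $\Alt(X_1)$. So it satisfies all the hypotheses of Theorem \ref{thm:fink}, except possibly the one on commutator width.

\begin{proposition}
If $Q(\Gamma) \neq 0$, then $G$ does not have bounded conjugacy width.
\end{proposition}

\begin{proof}
Let $Y$ be a finite generating set of $G$, and let $0 \neq \varphi \in Q(G)$. If $g$ is a product of $N$ conjugates of elements of $Y^{\pm 1}$, then $|\varphi(g)| \leq N \big( D(\varphi) + \max_{y \in Y} |\varphi(y)| \big)$. Since $\varphi$ is unbounded, no single $N$ works for all $g$.
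\end{proof}

\subsection{Actions on hyperbolic spaces}

Following \cite{BFG}, a group has \emph{Property (NL)} if none of its isometric actions on hyperbolic spaces has a loxodromic element. We use three facts from that paper. Branch groups have no non-elementary actions on hyperbolic spaces \cite[Corollary 4.23]{BFG}. A group without such actions has Property (NL) as soon as its subgroups of index at most $2$ have no unbounded quasimorphisms \cite[Proposition 2.16]{BFG}. Conversely, a group with Property (NL) has no unbounded quasimorphisms \cite[Corollary 2.7]{BFG}.

\begin{corollary}
The group $G$ has Property (NL) if and only if $Q(\Gamma) = 0$. In particular, a finitely generated just infinite branch group need not have Property (NL).
\end{corollary}

\begin{proof}
Being perfect, $G$ has no subgroup of index $2$. By the facts above, it has Property (NL) if and only if $Q(G) = 0$. We conclude by Theorem \ref{thm:seed}.
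\end{proof}

This completes the proof of Theorem \ref{intro:words}.

\end{document}
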